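# A short proof of induced gelation in the two-site coagulation model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Siegmund-Schultze and Wagner proved a law of large numbers for multiplicative coagulation with migration between two sites. It holds up to a gelation time, at which the second moments at both sites blow up, one of them only logarithmically if the initial masses differ. We give a short, self-contained proof of all these statements. Writing the mass at one site as one minus the mass at the other makes the equation order-preserving. Its Picard iterates then bound from below both the particle system and every solution, and conservation of mass turns these bounds into convergence and uniqueness.

## 1. The theorem

Fix $\kappa>0$ and $\lambda\ge0$, and put $p_0=1/(1+\lambda)$ and $p_1=\lambda/(1+\lambda)$. Start with $N_j$ particles of mass 1 at site $j\in\{0,1\}$, where $N=N_0+N_1\to\infty$ and $N_j/N\to p_j$. Each unordered pair of distinct particles at the same site, with masses $m$ and $n$, merges at rate $mn/N$. Each particle jumps to the other site at rate $\kappa$. This is the model of [SW] after the time change $t\mapsto t/N$ used there. Put

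$$U_{m,j}(t)=\frac mN\,\#\{\text{particles of mass $m$ at site $j$ at time $t$}\}.$$

We suppress the dependence of $U$ on $N$. Write $j'=1-j$. For an array $v=(v_{m,j})_{m\ge1,\,j\in\{0,1\}}$, let

$$M_j(v)=\sum_m v_{m,j},\qquad \|v\|=\sum_{m,j}|v_{m,j}|.$$

Thus $\|U(t)\|=1$. Inequalities, minima and positive parts of arrays are taken coordinatewise.

The two-site Smoluchowski equation [SW, (2)] for the concentrations $c_{m,j}$ becomes, in the variables $u_{m,j}=mc_{m,j}$,

$$\dot u=F(u),\qquad u_{m,j}(0)=p_j\mathbf 1_{m=1},\tag{1}$$

where

$$F_{m,j}(v)=\frac m2\sum_{a+b=m}v_{a,j}v_{b,j}-m\,v_{m,j}M_j(v)+\kappa(v_{m,j'}-v_{m,j}).$$

A *solution* on $[0,t^*)$ is a path of nonnegative summable arrays whose coordinates are locally absolutely continuous and satisfy (1) almost everywhere. It is *strong* if the second moments

$$\sigma_j=\sum_m m\,u_{m,j}=\sum_m m^2c_{m,j}$$

are locally integrable on $[0,t^*)$.

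**Theorem.** *There are a deterministic time $T\in[1,2]$ and a strong solution $u$ on $[0,T)$, with $C^1$ coordinates and $\|u(t)\|=1$, such that the following hold.*

**(a) Convergence.** *For every $\tau<T$,*
$$\sup_{t\le\tau}\|U(t)-u(t)\|\to0\quad\text{in probability}.$$
*For each fixed $(m,j)$, also $\sup_{t<T}|U_{m,j}(t)-u_{m,j}(t)|\to0$ in probability.*

**(b) Uniqueness.** *Every solution agrees with $u$ on their common interval. There is no strong solution on $[0,t^*)$ with $t^*>T$.*

**(c) Simultaneous gelation.** *On $[0,T)$ the second moments are finite and smooth, and*
$$\dot\sigma_j=\sigma_j^2+\kappa(\sigma_{j'}-\sigma_j),\qquad \sigma_j(0)=p_j.\tag{2}$$
*Both tend to infinity as $t\uparrow T$.*

**(d) Rates.** *If $p_0>p_1$, then $\sigma_0>\sigma_1$ on $[0,T)$, and as $t\uparrow T$,*
$$\sigma_0(t)\sim\frac1{T-t},\qquad \sigma_1(t)\sim\kappa\log\frac1{T-t}.$$

### Previous work

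The theorem is due to Siegmund-Schultze and Wagner. Parts (a) and (c) contain their main result [SW, Theorem 1] and its stronger form, Theorem 8. Parts (b), (c) and (d) contain their Theorems 2, 3 and 4.

Theirs is the only earlier proof I know. It adapts the truncation method of Norris [N1, N2] and occupies roughly half of their paper. It uses:

- a comparison theorem for quasi-monotone differential systems;
- separate estimates for the first, second and third moments of an auxiliary system;
- a coupling with truncated particle systems having "visible" and "hidden" particles;
- an estimate of the truncation error;
- a quoted theorem on tightness and identification of limit points.

Later work treats different models. Wagner [W] characterises limit points on a finite grid when the jump rates vanish for large masses. The limit theorems of Heydecker–Patterson [HP] and Andreis–Iyer–Magnanini [AIM], and the spatial equation of Kryven–Magnanini [KM], concern particles that change state only by merging.

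Migration is the source of the difficulty here. The loss term contains the site mass $M_j(U)$, which is random, involves particles of every size, and jumps whenever a large particle moves.

### What is new

The contribution is the proof, which needs none of the five ingredients above. It makes three simplifications.

1. The equation is rewritten so that its Picard map preserves order, and this map is applied directly to the particle system. One induction replaces the coupling, the truncation estimate and tightness. No moment of the particle system is estimated.
2. One scalar inequality, $0\le\dot h\le h^2$, gives conservation of mass, finiteness of the second moments and the gelation time together. No third moment is needed.
3. One logarithmic derivative shows that the smaller second moment is integrable. An integrating factor then gives both its blow-up and its rate.

Several underlying ideas are known. Uniqueness through a minimal solution that conserves mass is Norris's idea [N1]. Letting the missing mass act at both sites, as (7) below implicitly does, appears in the truncated system [SW, (25)]. Iteration with positive terms goes back in kinetic theory to Wild [Wi]. Generating functions are the classical tool for the kernel $mn$; see, for example, [MP].

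Beyond calculus, we use only Dynkin's martingale for a finite Markov chain, Doob's $L^2$ inequality, monotone and dominated convergence, and Dini's theorem.

## 2. An order-preserving iteration

Substituting $M_j(v)=\|v\|-M_{j'}(v)$ in the loss term gives, for summable $v\ge0$,

$$F_{m,j}(v)=P_{m,j}(v)-(m+\kappa)v_{m,j}+m\,v_{m,j}\,(1-\|v\|),\tag{3}$$

where

$$P_{m,j}(v)=\frac m2\sum_{a+b=m}v_{a,j}v_{b,j}+m\,v_{m,j}M_{j'}(v)+\kappa v_{m,j'}.$$

All coefficients of $P$ are nonnegative. If $\|v\|\le1$, then both $P_{m,j}(v)$ and $(m+\kappa)v_{m,j}$ lie in $[0,m+\kappa]$, so

$$|P_{m,j}(v)-(m+\kappa)v_{m,j}|\le m+\kappa.\tag{4}$$

For a nonnegative path $v$, define

$$(\Phi v)_{m,j}(t)=e^{-(m+\kappa)t}p_j\mathbf 1_{m=1}+\int_0^te^{-(m+\kappa)(t-s)}P_{m,j}(v(s))\,ds.$$

Then $0\le v\le w$ implies $\Phi v\le\Phi w$. Hence the iterates

$$u^0=0,\qquad u^{k+1}=\Phi u^k$$

increase with $k$. Each $u^k$ is continuous and vanishes for $m>2^k$.

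**Lemma.** *For every $k\ge0$ and $\tau<\infty$,*

$$\varepsilon_k:=\sup_{t\le\tau}\big\|(u^k(t)-U(t))^+\big\|\to0\quad\text{in probability as }N\to\infty.$$

*Proof.* We first show that $U$ is almost a fixed point of $\Phi$. Fix $(m,j)$, and let $n_a=NU_{a,j}/a$ be the number of particles of mass $a$ at site $j$. Mergers create particles of mass $m$ there at rate

$$\frac1{2N}\sum_{a+b=m}ab\,n_a(n_b-\mathbf 1_{a=b}).$$

Each such particle merges at rate $m(M_j(U)-m/N)$. Including migration, the drift of $U_{m,j}$ is therefore

$$F_{m,j}(U)+\frac{m^2}N\Big(U_{m,j}-\frac14U_{m/2,j}\Big),$$

where $U_{m/2,j}=0$ for odd $m$. Since $\|U\|=1$, identity (3) and Dynkin's formula give

$$U_{m,j}(t)=p_j\mathbf 1_{m=1}+\int_0^t\big[P_{m,j}(U)-(m+\kappa)U_{m,j}\big]\,ds+W_{m,j}(t).\tag{5}$$

Here $W_{m,j}$ is the sum of the initial error $(N_j/N-p_j)\mathbf 1_{m=1}$, a term bounded by $m^2t/N$, and a martingale started at 0.

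The total jump rate of the chain is at most $(\frac12+\kappa)N$, and each jump changes $U_{m,j}$ by at most $2m/N$. So the martingale has variance at most $(2+4\kappa)m^2\tau/N$ at time $\tau$. By Doob's inequality, $\sup_{t\le\tau}|W_{m,j}|\to0$ in probability.

Put $R=U-\Phi U$. Variation of constants in (5) gives

$$R_{m,j}(t)=W_{m,j}(t)-(m+\kappa)\int_0^te^{-(m+\kappa)(t-s)}W_{m,j}(s)\,ds,$$

and so

$$\sup_{t\le\tau}|R_{m,j}|\le2\sup_{t\le\tau}|W_{m,j}|\to0\quad\text{in probability}.\tag{6}$$

Now use induction on $k$, starting from $\varepsilon_0=0$. Let $V=\min(u^k,U)$, so that $\|u^k-V\|\le\varepsilon_k$ on $[0,\tau]$. Since $\Phi U\ge\Phi V$,

$$u^{k+1}-U\le\Phi u^k-\Phi V-R.$$

On $[0,\tau]$, both $u^k$ and $V$ take values in a bounded set of arrays supported on $m\le2^k$, and this set is deterministic and independent of $N$. There $P$ is a polynomial map between finite-dimensional spaces, hence Lipschitz. Since $u^{k+1}$ vanishes for $m>2^{k+1}$, we get

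$$\varepsilon_{k+1}\le C\varepsilon_k+\sum_{m\le2^{k+1}}\sum_j\ \sup_{t\le\tau}|R_{m,j}|,$$

with a constant $C$ independent of $N$. By (6), this completes the induction. ∎

Since $\|u^k(t)\|\le1+\varepsilon_k$ for $t\le\tau$, the lemma shows that $\|u^k(t)\|\le1$ for all $k$ and $t$. Define

$$u(t)=\lim_{k\to\infty}u^k(t),\qquad t\ge0.$$

By monotone convergence, $\|u(t)\|\le1$ and $u=\Phi u$. Thus each $u_{m,j}$ is locally absolutely continuous, and

$$\dot u_{m,j}=P_{m,j}(u)-(m+\kappa)u_{m,j}\quad\text{almost everywhere}.\tag{7}$$

By (3), this is equation (1) for as long as $\|u\|=1$.

## 3. Conservation of mass and the gelation time

Write $M_j=M_j(u(t))$. For $0<z<1$, put

$$G_j=\sum_mu_{m,j}z^m,\qquad D_j=\sum_mm\,u_{m,j}z^m.$$

By (4), we may multiply (7) by $z^m$ and sum over $m$. This shows that $G_j$ is Lipschitz in $t$ and that, almost everywhere,

$$\dot G_j=-D_j\,(1-M_{j'}-G_j)+\kappa(G_{j'}-G_j).\tag{8}$$

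Consider

$$h=\frac{1-G_0-G_1}{1-z}=\frac{1-\|u\|}{1-z}+\sum_{m,j}u_{m,j}\,(1+z+\dots+z^{m-1}).$$

The second expression shows that $h(0)=1$, $h\ge1$ and $h\ge D_0+D_1$. Since $G_j\le M_j$ and $M_0+M_1\le1$,

$$0\le1-M_{j'}-G_j\le(1-z)h.$$

Adding the two equations (8) therefore gives

$$0\le\dot h\le h^2.$$

So $1/h$ is 1-Lipschitz in $t$, for every $z$. As $z\uparrow1$, it converges pointwise to

$$r(t)=\begin{cases}1/(\sigma_0(t)+\sigma_1(t))&\text{if }\|u(t)\|=1,\\[2pt] 0&\text{if }\|u(t)\|<1,\end{cases}$$

where $1/\infty=0$. Hence $r$ is 1-Lipschitz, and $r(0)=1$. Define

$$T=\inf\{t:r(t)=0\}\in[1,\infty].$$

On $[0,T)$ we have $\|u\|=1$, and $S:=\sigma_0+\sigma_1=1/r$ is finite and continuous. Thus $u$ is a strong solution of (1) on $[0,T)$.

To obtain (2), we let $z\uparrow1$ twice. Each time we integrate over a compact subinterval of $[0,T)$ and use dominated convergence, which applies because $S$ is bounded there.

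First, $1-M_{j'}=M_j$ on $[0,T)$, while $G_j\uparrow M_j$ and $D_j\le S$. So (8) gives

$$\dot M_j=\kappa(M_{j'}-M_j).$$

In particular $M_j$ is continuous, so the coordinates of $u$ are $C^1$.

Second, subtract (8) from this equation and divide by $1-z$. With $h_j=(M_j-G_j)/(1-z)$, we get

$$\dot h_j=D_jh_j+\kappa(h_{j'}-h_j).$$

Both $D_j$ and $h_j$ increase to $\sigma_j$ as $z\uparrow1$. This proves (2) in integrated form, and smoothness follows.

Finally, (2) gives $\dot S=\sigma_0^2+\sigma_1^2\ge S^2/2$, that is, $\dot r\le-\frac12$ on $[0,T)$. Hence $T\le2$. Since $r(T)=0$ and $r$ is 1-Lipschitz,

$$S(t)\ge\frac1{T-t}\qquad(0\le t<T).\tag{9}$$

## 4. Convergence and uniqueness

**Proof of (a).** Let $t\le\tau<T$. Since $\|U\|=\|u\|=1$ and $u^k\le u$,

$$\|U-u^k\|=2\|(u^k-U)^+\|+1-\|u^k\|,\qquad \|u-u^k\|=1-\|u^k\|.$$

Therefore

$$\sup_{t\le\tau}\|U-u\|\le2\varepsilon_k+2\sup_{t\le\tau}\big(1-\|u^k\|\big).$$

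The continuous functions $\|u^k\|$ increase to 1 on $[0,\tau]$, and they do so uniformly by Dini's theorem. Let $N\to\infty$, using the lemma, and then let $k\to\infty$. This proves the first assertion.

For $\tau\le t<T$, formulas (4), (5) and (7) give

$$|U_{m,j}(t)-u_{m,j}(t)|\le\|U(\tau)-u(\tau)\|+2(m+\kappa)(T-\tau)+2\sup_{s\le T}|W_{m,j}(s)|.$$

Letting $N\to\infty$ and then $\tau\uparrow T$ proves the second. ∎

**Proof of (b).** Let $v$ be any solution. Sum (1) over $m\le B$ and over both sites. The migration terms cancel, and

$$\frac d{dt}\sum_j\sum_{m\le B}v_{m,j}=\sum_j\sum_{a\le B}a\,v_{a,j}\Big(\sum_{b\le B-a}v_{b,j}-M_j(v)\Big)\le0.$$

Hence $\|v\|\le1$. The last term of (3) is then nonnegative, so $v\ge\Phi v$. By induction $v\ge u^k$ for every $k$, and thus $v\ge u$. Before time $T$ we have $\|u\|=1\ge\|v\|$, which forces $v=u$.

By (9), $\int_0^TS\,dt=\infty$. So no strong solution extends beyond $T$. ∎

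## 5. Induced gelation

It remains to prove (d) and the last sentence of (c). Write $x=\sigma_0$ and $y=\sigma_1$. By (2),

$$\frac d{dt}(x-y)=(x+y-2\kappa)(x-y),\tag{10}$$

so $x-y$ keeps its initial sign. If $p_0=p_1$, then $x=y=S/2\to\infty$ by (9).

Otherwise we may assume by symmetry that $p_0>p_1$. Then $x>y\ge0$ and $x\ge S/2\to\infty$. Consequently

$$\frac d{dt}\,\frac1x=-1+\kappa\,\frac{x-y}{x^2}\to-1\qquad(t\uparrow T).$$

Since $1/x\to0$, this gives $x\sim1/(T-t)$.

Next, by (2) and (10),

$$\frac d{dt}\log\frac{x-y}x=y-\kappa-\kappa\,\frac yx\ \ge\ y-2\kappa.$$

The logarithm is finite at time 0 and is never positive. Hence $\int_0^Ty\,dt<\infty$, and

$$E(t)=\exp\int_t^T(y-\kappa)\,ds$$

tends to 1 as $t\uparrow T$. Since $\dot y=(y-\kappa)y+\kappa x$,

$$\frac d{dt}(Ey)=\kappa Ex\sim\frac\kappa{T-t}.$$

Integrating gives $y\sim\kappa\log\frac1{T-t}$. In particular $y\to\infty$. This completes the proof of the theorem. ∎

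## References

These are cited for credit and comparison. No result from them is used in the proof.

[AIM] L. Andreis, T. Iyer and E. Magnanini, *Convergence of cluster coagulation dynamics*, arXiv:2406.12401.

[HP] D. Heydecker and R. I. A. Patterson, *Bilinear coagulation equations*, arXiv:1902.07686.

[KM] I. Kryven and E. Magnanini, *Spatial coagulation systems with Mercer kernels: replicator dynamics and gelation*, arXiv:2606.22967.

[MP] G. Menon and R. L. Pego, *Approach to self-similarity in Smoluchowski's coagulation equations*, Comm. Pure Appl. Math. 57 (2004), 1197–1232.

[N1] J. R. Norris, *Smoluchowski's coagulation equation: uniqueness, nonuniqueness and a hydrodynamic limit for the stochastic coalescent*, Ann. Appl. Probab. 9 (1999), 78–109; arXiv:math/9801145.

[N2] J. R. Norris, *Cluster coagulation*, Comm. Math. Phys. 209 (2000), 407–435.

[SW] R. Siegmund-Schultze and W. Wagner, *Induced gelation in a two-site spatial coagulation model*, Ann. Appl. Probab. 16 (2006), 370–402; arXiv:math/0603300.

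[W] W. Wagner, *Post-gelation behavior of a spatial coagulation model*, Electron. J. Probab. 11 (2006), 893–933.

[Wi] E. Wild, *On Boltzmann's equation in the kinetic theory of gases*, Proc. Cambridge Philos. Soc. 47 (1951), 602–609.
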